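\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\DeclareMathOperator{\df}{def}

\begin{document}

\title[Central extensions with few carries]{Central extensions with few carries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Coset representatives for a central subgroup $N$ of finite index in a group $G$ act as digits, and multiplying two of them produces a carry in $N$. We determine, up to a fixed power, how few different carries are possible. There are three ways to have at most $K^{O(1)}$ carries: a subgroup of $K^{O(1)}$ possible carries, a quotient with $K^{O(1)}$ digits, and ordinary addition in $O(\log K)$ dimensions. Every extension with $K$ carries is shown to be built from these. The finite group $G/N$ is arbitrary, and the implied constants depend only on the exponent of the torsion subgroup of $N$. As a consequence, the polynomial Freiman--Ruzsa theorem for approximate homomorphisms into $\mathbb{F}_p^n$ holds with any finite group as the domain, after passing to a subgroup of polynomial index. The proof combines the abelian theorem of Gowers, Green, Manners and Tao with an entropy inequality for commutators.
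\end{abstract}

\maketitle

\section{Introduction} \label{intro}

This paper asks when the multiplication in a group can be carried out with a short list of possible carries. For the integers the answer is familiar. With the digits $0,1,\cdots,b-1$ a carry is $0$ or $b$, and with balanced digits it is $0$ or $\pm b$, however large the base. For a noncommutative example, take the quaternion group with digits $1,i,j,k$. A product of two digits is a digit times a sign, and the table of signs is
\begin{equation*}
\begin{pmatrix}
1 & 1 & 1 & 1 \\
1 & -1 & 1 & -1 \\
1 & -1 & -1 & 1 \\
1 & 1 & -1 & -1
\end{pmatrix}.
\end{equation*}

In general, let $N$ be a central subgroup of finite index in a group $G$, and put $Q=G/N$. A {\it digit set} consists of one representative $\sigma(x) \in G$ for each $x \in Q$. Its {\it carries} are the elements $c(x,y) \in N$ given by
\[ \sigma(x) \sigma(y) = \sigma(xy) \, c(x,y). \]
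Thus $c$ is a cocycle \cite{I}, and we are asking which cohomology classes contain a cocycle with few values. Here are three ways for this to happen.

\begin{example} \label{ex1}
Let $G=SL_2(p)^r$ and $N=\{\pm 1\}^r$. Any digit set has at most $2^r$ carries, simply because $N$ is small.
\end{example}

\begin{example} \label{ex2}
Let $G$ consist of the pairs $(x,M)$, where $x \in \mathbb{F}_2^n$ and $M$ is an $n \times n$ matrix over $\mathbb{F}_2$, with
\[ (x,M)(y,M') = (x+y, \, M+M'+xy^T). \]
Let $N$ be the subgroup $x=0$. The digits $(x,0)$ have at most $4^n$ carries, because there are only $2^n$ digits. These carries generate a group of order $2^{n^2}$.
\end{example}

\begin{example} \label{ex3}
Let $G=\mathbb{Z}^r$ and $N=b\mathbb{Z}^r$. The usual digits in each coordinate give $2^r$ carries, and balanced digits give at most $3^r$.
\end{example}

Our main result is that, up to polynomial losses, these three mechanisms account for everything.

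\begin{theorem} \label{main}
Let $N$ be a central subgroup of finite index in a group $G$, and suppose that every element of finite order in $N$ has order dividing $m \geq 2$. If some digit set has at most $K \geq 2$ different carries, then $G$ has normal subgroups $L \leq G_0$, with $L$ finite and $N \leq G_0$, such that:
\begin{enumerate}
\item $|L \cap N| \leq K^C$.
\item $[G:G_0] \leq K^C$.
\item $G_0/L$ is central in $G/L$, and $G_0/LN$ is generated by at most $C \log K$ elements.
\end{enumerate}
Here $C=O(m^3)$, with an absolute implied constant. If every element of $N$ has order dividing $m$, then one can take $G_0=LN$, and the digits lie in at most $K^C$ cosets of $L$.
\end{theorem}

The three parts match the three examples. Conversely, subgroups $L$ and $G_0$ as in the theorem produce a digit set with $K^{O(C)}$ carries (Proposition \ref{converse}). So the theorem determines the least possible number of carries up to a fixed power. Nothing is assumed about the finite group $Q$. In particular $C$ does not depend on its exponent, its derived length or its composition factors, and the classification of finite simple groups is not used.

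When $G$ is a direct product, Theorem \ref{main} becomes a statement about approximate homomorphisms.

\begin{cor} \label{hom}
Let $Q$ be any finite group and $p$ a prime. Suppose that $f: Q \rightarrow \mathbb{F}_p^n$ is such that $f(x)+f(y)-f(xy)$ takes at most $K \geq 2$ values. Then there are a normal subgroup $Q_0$ of index at most $K^C$ and a homomorphism $\phi: Q_0 \rightarrow \mathbb{F}_p^n$, invariant under conjugation by $Q$, such that $f-\phi$ takes at most $K^C$ values on $Q_0$. Here $C=O(p^3)$.
\end{cor}

For $Q$ a vector space over $\mathbb{F}_p$, the map $\phi$ extends to $Q$, and Corollary \ref{hom} is Ruzsa's form of Marton's conjecture, also called the polynomial Freiman--Ruzsa conjecture. This was proved by Gowers, Green, Manners and Tao \cite{GGMT1}, \cite{GGMT2}, and their theorem is used in our proof. For general $Q$ the subgroup $Q_0$ cannot be avoided. Indeed, let $Q$ be the group $G$ of Example \ref{ex2} and let $f(x,M)=M$, so that $K \leq 4^n$. Every homomorphism from $Q$ to an abelian group vanishes on the commutator subgroup, and there $f$ takes $2^{n(n-1)/2}$ values.

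We now review earlier work. Holte \cite{Ho} analyzed the carries of ordinary addition as a Markov chain, and Diaconis and Fulman \cite{DF} did the same for balanced digits. The paper \cite{DF} points to carries in general groups as a subject to be developed, and that suggestion was our starting point. Carries for a central subgroup of a finite group were studied as a point process by Borodin, Diaconis and Fulman \cite{BDF}. The search for the best digits was taken up by Alon \cite{A} and by Diaconis, Shao and Soundararajan \cite{DSS}. The latter paper shows that an extension splits if the chance of a nontrivial carry is below $2/9$. It also classifies the digit sets modulo $p^2$ with two different carries; see \cite{MR} for composite bases. Theorem \ref{main} treats $K$ different carries and an arbitrary finite quotient.

A digit set $D$ with $K$ carries has $|D^2| \leq K|D|$, so the theory of approximate groups is relevant. The structure theorem of Breuillard, Green and Tao \cite{BGT} is qualitative, as is the description of maps with finitely many defects by Fujiwara and Kapovich \cite{FK}. The recent preprint \cite{Qu} gives quasi-polynomial bounds for approximate groups, and shows that its conclusions cannot hold with polynomial bounds in general. Polynomial bounds are obtained in \cite{Ni} for nilpotent groups of bounded class and bounded exponent, by an induction which applies the abelian theorem at each step of a central series.

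The obstacle in an arbitrary group is that there is no bound on the number of steps, so one cannot afford to lose a power of $K$ at each of them. We attach to the digit set a single entropy quantity, of size $O(\log K)$, and divide out one normal subgroup after another, paying for each with a proportional decrease in this quantity. The main work is to show that a suitable normal subgroup exists until very little of the digit set is left. Central subgroups are supplied by the abelian theorem. The others are commutator subgroups $[B,G]$, where $B$ maximizes $|B|^2/|[B,G]|$.

Section \ref{conj} proves an entropy inequality for a conjugacy class of subgroups. Section \ref{comm} applies it to the diagonal of $G \times G$ to control commutators. Section \ref{normal} carries out the induction, and proves a general theorem about random elements of finite groups. Section \ref{bounded} deduces Theorem \ref{main} for $N$ of finite exponent, together with Corollary \ref{hom}. Section \ref{infinite} completes the proof of Theorem \ref{main}, gives the converse, and states what remains open.

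\section{An entropy inequality for conjugate subgroups} \label{conj}

This section shows that a certain minimization over all probability distributions on a finite group is solved by the uniform distribution on a normal subgroup.

Throughout, $H$ denotes Shannon entropy. Random elements described as uniform are independent of each other and of everything introduced earlier. Let $Y$ be a random element of a finite group $\Sigma$, let $S$ be a subgroup, and let $s$ be uniform in $S$. Define the {\it deficit} of $Y$ along $S$ by
\[ \df_S(Y) = H(sY)-H(Y) = \log |S| - H(Y \, | \, SY). \]
Here $SY$ is the coset containing $Y$. The deficit is nonnegative, and vanishes when $Y$ is uniform within each coset.

\begin{theorem} \label{BL}
Let $S$ be a random subgroup of a finite group $\Sigma$, with distribution invariant under conjugation, and let $\theta$ be a real number. Among all distributions of $Y$ on $\Sigma$, the minimum of
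\[ J(Y) = E_S \, \df_S(Y) + \theta H(Y) \]
is attained by the uniform distribution on a normal subgroup $M$. For this distribution, $J = E_S \log [S:S \cap M] + \theta \log |M|$.
\end{theorem}

For example, let $\Sigma$ be simple and let $S$ be a random conjugate of a fixed subgroup. With $\theta = \log |S|/\log |\Sigma|$ the two normal subgroups give the same value of $J$, and so every $Y$ satisfies
\[ E_S \, \df_S(Y) \geq \frac{\log |S|}{\log |\Sigma|} \left( \log |\Sigma| - H(Y) \right). \]

\begin{proof}
Put $F(Y)=E_S H(Y \, | \, SY)$, where $S$ is held fixed inside the entropy. Since the distribution of $S$ is invariant under conjugation, $F$ and $J$ are unchanged when $Y$ is translated on either side.

Let $Y_1,Y_2$ be independent and put $P=Y_1Y_2$. Fix $S$, and condition on the event $SY_1=Sy$. Then $SP=SyY_2$ depends only on $Y_2$, and knowing it is the same as knowing the coset $(y^{-1}Sy)Y_2$. Hence
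\[ H(Y_1,Y_2 \, | \, SY_1,SP) = H(Y_1 \, | \, SY_1) + \sum_y \Pr(Y_1=y) \, H(Y_2 \, | \, (y^{-1}Sy)Y_2). \]
The pair $(Y_1,Y_2)$ carries the same information as $(P,Y_1)$, so the chain rule also gives
\[ H(Y_1,Y_2 \, | \, SY_1,SP) \leq H(P \, | \, SP) + H(Y_1 \, | \, SY_1,P). \]
Now average over $S$. For each $y$ the subgroup $y^{-1}Sy$ is distributed like $S$, so
\[ F(Y_1)+F(Y_2) \leq F(P) + \sum_z \Pr(P=z) \, F(Y_1 \, | \, P=z). \]
Since $H(Y_1)+H(Y_2)=H(P)+H(Y_1 \, | \, P)$, it follows that
\[ J(P) + \sum_z \Pr(P=z) \, J(Y_1 \, | \, P=z) \leq J(Y_1)+J(Y_2). \]
In particular, if $Y_1$ and $Y_2$ minimize $J$, then so does $Y_1Y_2$.

By continuity the minimizing distributions form a nonempty closed set. Translate one of them so that its support contains the identity, and let $M$ be the normal closure of this support. The convolution $\nu$ of all its conjugates, in any order, is again a minimizer. The support of $\nu$ contains the identity and generates $M$. Thus the convolution powers of $\nu$ converge to the uniform distribution on $M$, which is therefore a minimizer. For this distribution $H(Y \, | \, SY) = \log |S \cap M|$, giving the stated value.
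\end{proof}

{\it Remark:} Showing that extremizers are closed under convolution is Ball's method from the theory of Brascamp--Lieb inequalities \cite{BCCT}. Bennett and Jeong \cite{BJ} use it for homomorphisms of finite groups, which corresponds to taking each $S$ normal. In Theorem \ref{BL}, averaging over conjugates takes the place of normality.

\section{Commutators and entropy} \label{comm}

Let $G$ be a finite group with center $Z$, and let $X$ be a random element of $G$. For a normal subgroup $B$, take $g$ uniform in $G$ and $h$ uniform in $B$, and put
\[ \kappa_B(X) = H(hXgh^{-1} \, | \, g) - H(X). \]
This is the entropy gained by conjugating a random translate of $X$. Since conjugation by $B$ preserves each coset of $V=[B,G]$, the gain is at most $\df_V(X)$. Part 1 of the next theorem reverses this bound for a well chosen $B$. Part 2 is for use when that $B$ turns out to be the center.

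\begin{theorem} \label{dich}
Let $B$ be a normal subgroup of $G$ which maximizes $|B|^2/|[B,G]|$, and put $V=[B,G]$. Then $Z \leq B$, and every random element $X$ of $G$ satisfies:
\begin{enumerate}
\item $\df_V(X) \leq 3 \kappa_B(X)$.
\item $2 \log [G:B] + \log |V| \leq 3 \kappa_G(X) + H(X)$.
\end{enumerate}
\end{theorem}

For example, in the quaternion group $B=G$ and $V=\{\pm 1\}$. In the group of Example \ref{ex2} with $n \geq 6$, commutator subgroups are so large that $B=Z$ and $V$ is trivial.

\begin{proof}
Since $[BZ,G]=[B,G]$, maximality gives $Z \leq B$.

Put $\Sigma=G \times G$ and $S_g=\{(h,ghg^{-1}) : h \in G\}$. Conjugation by $(a,b)$ takes $S_g$ to $S_{bga^{-1}}$. So for uniform $g$, Theorem \ref{BL} applies to $S_g$, and we use it with $\theta=1/3$.

Let $M$ be normal in $\Sigma$, and put $B'=\{h : (h,h) \in M\}$. Then $B'$ is normal in $G$, and $|S_g \cap M|=|B'|$ for all $g$. Taking commutators of $(h,h)$ with $(a,1)$ shows that $M$ contains $[B',G] \times 1$. This subgroup meets the diagonal trivially, so $|M| \geq |B'| \cdot |[B',G]|$. The value of $J$ at $M$ is therefore at least
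\[ \log [G:B'] + \frac{1}{3} \log \left( |B'| \cdot |[B',G]| \right) = \log |G| - \frac{1}{3} \log \frac{|B'|^2}{|[B',G]|}, \]
which is smallest for $B'=B$. We conclude that every random element $Y$ of $\Sigma$ satisfies
\begin{equation} \label{star}
E_g \, \df_{S_g}(Y) + \frac{1}{3} H(Y) \geq \log [G:B] + \frac{1}{3} \log \left( |B| \cdot |V| \right).
\end{equation}

For part 2, take $Y=(Xt,t)$ with $t$ uniform in $G$, so that $H(Y)=H(X)+\log |G|$. For fixed $g$ and uniform $h$,
\begin{equation} \label{lift}
(h,ghg^{-1}) Y = \left( hXgh^{-1}g^{-1} t', \, t' \right), \qquad t'=ghg^{-1}t,
\end{equation}
and $t'$ is uniform and independent of $(X,h)$. Hence $E_g \df_{S_g}(Y)=\kappa_G(X)$. Substituting in \eqref{star} gives part 2.

For part 1, suppose first that $X$ takes values in $V$, and note that $V \leq B$. Take $Y=(Xt,t)$ with $t$ now uniform in $B$. Then $Y$ lies in $B \times B$, and $H(Y)=H(X)+\log |B|$. Put $T_g=S_g \cap (B \times B)$. Two elements of $B \times B$ lie in the same coset of $S_g$ exactly when they lie in the same coset of $T_g$, so
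\[ \df_{S_g}(Y) = \log [G:B] + \df_{T_g}(Y). \]
Equation \eqref{lift}, with $h$ and $t$ uniform in $B$, shows that $E_g \df_{T_g}(Y)=\kappa_B(X)$. Thus \eqref{star} reads
\[ 3 \kappa_B(X) \geq \log |V| - H(X) = \df_V(X). \]

Neither side of part 1 changes when $X$ is translated on the right, so part 1 holds whenever $X$ lies in a single coset of $V$. For general $X$, the coset of $hXgh^{-1}$ is the coset of $Xg$ when $h \in B$. By the chain rule, $\kappa_B(X)$ is then the average of $\kappa_B$ over the conditional distributions of $X$ given its coset. The same is true of $\df_V(X)$, and part 1 follows.
\end{proof}

{\it Remark:} Choosing a subgroup to maximize a product of orders recalls the measuring argument of Chermak and Delgado \cite{CD}. The qualitative principle that small conjugacy classes force a small commutator subgroup is due to B. H. Neumann \cite{Ne}.

\section{Finding a normal subgroup} \label{normal}

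This section proves the entropy theorem which underlies all of our results. Fix $m \geq 2$ and let $X$ be a random element of a finite group $G$. For a normal subgroup $V$, write $X_V$ for the image of $X$ in $G/V$, and put
\[ e_V = H(X \, | \, X_V) = H(X)-H(X_V), \]
so that $\df_V(X)=\log |V|-e_V$. With $X'$ an independent copy of $X$ and $u$ uniform in $G$, define
\[ \delta(X)=H(XX')-H(X), \quad \kappa(X)=\kappa_G(X), \quad \pi(X)=H(Xu^m)-H(X). \]
These three nonnegative numbers measure growth under products, commutators and $m$th powers. For $X_V$ they are computed in the group $G/V$.

\begin{theorem} \label{entropy}
There is a constant $C_1=O(m^3)$ such that, for every random element $X$ of every finite group $G$, some normal subgroup $L$ satisfies
\[ \df_L(X) + H(X_L) \leq 2C_1 \delta(X) + 3 \kappa(X) + \pi(X). \]
\end{theorem}

The left side is small when $X$ occupies few cosets of $L$ and nearly fills them. It is zero exactly when $X$ is uniform on one coset.

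The proof uses the abelian polynomial Freiman--Ruzsa theorem in the following form. For independent random elements $A,A'$ of a finite abelian group, the Ruzsa distance is
\[ d[A;A'] = H(A-A') - \frac{1}{2} H(A) - \frac{1}{2} H(A'). \]
It depends only on the two distributions, and it satisfies the triangle inequality \cite{GGMT1}. A subgroup is identified with its uniform distribution.

\begin{theorem}[\cite{GGMT2}, Theorem 1.3] \label{PFR}
There is a constant $C_0=O(m^3)$ such that, if $A,A'$ take values in a finite abelian group of exponent dividing $m$, then some subgroup $U$ has $d[A;U] \leq C_0 \, d[A;A']$ and $d[A';U] \leq C_0 \, d[A;A']$.
\end{theorem}

Two lemmas describe what happens to $\delta$, $\kappa$ and $\pi$ in a quotient.

\begin{lemma} \label{quot}
Let $V$ be normal in $G$, and let $Z$ be the center of $G$.
\begin{enumerate}
\item None of $\delta$, $\kappa$, $\pi$ increases when $X$ is replaced by $X_V$.
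\item If $B$ is normal and $[B,G] \leq V$, then $\kappa(X)-\kappa(X_V) \geq \kappa_B(X)$.
\item If $V=\{z^m : z \in Z\}$, then $\pi(X)-\pi(X_V)=\df_V(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $Y$ independent of $X$,
\[ H(XY)-H(X_VY_V) = H(XY \, | \, X_VY_V) \geq H(XY \, | \, X_V,Y) = e_V. \]
Taking $Y=X'$ and $Y=u^m$ gives part 1 for $\delta$ and $\pi$. For $\kappa$ it is the case $B=1$ of part 2.

For part 2, fix $g$ and put $W=bXgb^{-1}$ with $b$ uniform in $B$. Note that $W_V=X_Vg_V$. For $h$ uniform in $G$, the element $hXgh^{-1}$ is distributed like $hWh^{-1}$. Splitting off the coset of $V$, and then conditioning on $h$, gives
\begin{eqnarray*}
H(hXgh^{-1}) & \geq & H(h_VW_Vh_V^{-1}) + H(W \, | \, W_V) \\
& = & H(h_VX_Vg_Vh_V^{-1}) - H(X_V) + H(W).
\end{eqnarray*}
Subtract $H(X)$ and average over $g$.

For part 3, replace $u$ by $uz$ with $z$ uniform in $Z$. This leaves the distribution of $Xu^m$ unchanged, and multiplies it by $z^m$, which is uniform in $V$. Hence $H(Xu^m)=H(X_Vu_V^m)+\log |V|$, as needed.
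\end{proof}

The second lemma applies Theorem \ref{PFR} inside the cosets of a central subgroup. Its first step is the fibring inequality of Green, Manners and Tao \cite{GMT}. Put $C_1=2+2C_0$.

\begin{lemma} \label{central}
Let $V$ be a central subgroup of $G$ of exponent dividing $m$. Then there is a subgroup $U \leq V$ with
\[ \df_U(X) + e_V - e_U \leq C_1 \left( \delta(X)-\delta(X_V) \right). \]
\end{lemma}

\begin{proof}
Put $\eta=\delta(X)-\delta(X_V)$. Choose a representative $r_a$ of each coset $a \in G/V$, and let $A_a$ have the distribution of $r_a^{-1}X$ given $X_V=a$. These variables take values in $V$, which we write additively. Let $a,a'$ be independent copies of $X_V$. Since $V$ is central,
\begin{eqnarray*}
\eta & = & H(XX' \, | \, X_VX'_V) - e_V \\
& \geq & H(XX' \, | \, X_V,X'_V) - e_V \ = \ E_{a,a'} \, d[A_a;-A_{a'}].
\end{eqnarray*}
Fix $a'$ with $E_a \, d[A_a;-A_{a'}] \leq \eta$. At least one of the distances in this average is at most $\eta$, so Theorem \ref{PFR} gives $U \leq V$ with $d[-A_{a'};U] \leq C_0 \eta$. By the triangle inequality,
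\[ E_a \, d[A_a;U] \leq (1+C_0) \eta. \]
From the definitions, $2d[A;U]=\df_U(A)+H(A \bmod U)$. For $A=A_a$, the averages over $a$ of the two terms on the right are $\df_U(X)$ and $e_V-e_U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entropy}]
Write $\Psi=2C_1\delta+3\kappa+\pi$, and use induction on $|G|$. Call a normal subgroup $V$ {\it removable} if $V \neq 1$ and
\[ \df_V(X) \leq \Psi(X)-\Psi(X_V). \]
If such a $V$ exists, let $L/V$ be the subgroup which the induction hypothesis provides for $X_V$. Since $\df_L(X)=\df_V(X)+\df_{L/V}(X_V)$, we get
\[ \df_L(X)+H(X_L) \leq \df_V(X) + \Psi(X_V) \leq \Psi(X). \]

So suppose that no subgroup is removable. We will show that $H(X) \leq \Psi(X)$, so that $L=1$ works. By part 1 of Lemma \ref{quot}, a nontrivial $V$ would be removable if the decrease in any one of the three terms of $\Psi$ were at least $\df_V(X)$. This has three consequences for the center $Z$.

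First, part 3 of Lemma \ref{quot} shows that $\{z^m : z \in Z\}$ is trivial. Thus Lemma \ref{central} applies to every subgroup of $Z$.

Second, choose $V \leq Z$ to maximize $2e_V-\log |V|$, and take $U \leq V$ from Lemma \ref{central}. Maximality gives $\log [V:U] \leq 2(e_V-e_U)$, and so
\begin{eqnarray*}
\df_V(X) & = & \df_U(X) + \log [V:U] - (e_V-e_U) \\
& \leq & \df_U(X) + e_V-e_U \ \leq \ C_1 \left( \delta(X)-\delta(X_V) \right).
\end{eqnarray*}
Hence $V=1$. This means that $2e_U \leq \log |U|$, or equivalently $e_U \leq \df_U(X)$, for every $U \leq Z$. Applying Lemma \ref{central} to $Z$ itself, we find a subgroup $U$ with
\begin{equation} \label{ez}
e_Z = e_U + (e_Z-e_U) \leq \df_U(X) + e_Z-e_U \leq C_1 \delta(X).
\end{equation}

Third, take $B$ and $V=[B,G]$ from Theorem \ref{dich}. By part 1 of that theorem and part 2 of Lemma \ref{quot},
\[ \df_V(X) \leq 3\kappa_B(X) \leq 3 \left( \kappa(X)-\kappa(X_V) \right). \]
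Hence $V=1$ and $B=Z$. Part 2 of Theorem \ref{dich} now says that
\[ 2 \log [G:Z] \leq 3\kappa(X)+H(X). \]

Finally $H(X) \leq \log [G:Z]+e_Z$, so $2H(X) \leq 3\kappa(X)+H(X)+2e_Z$. Together with \eqref{ez} this gives $H(X) \leq 3\kappa(X)+2C_1\delta(X) \leq \Psi(X)$.
\end{proof}

\section{Carries of bounded order} \label{bounded}

This section proves Theorem \ref{main} when $N$ has exponent dividing $m$. In this case the number of carries can be replaced by the entropy of the carry between two random digits, which may be much smaller than its logarithm.

\begin{theorem} \label{carryent}
Let $N$ be a central subgroup of a finite group $G$, of exponent dividing $m$. Fix a digit set, let $x,y$ be uniform in $Q=G/N$, and put $X=\sigma(x)$ and $k=H(c(x,y))$. Then there is a normal subgroup $L$ with
\[ \log |L \cap N| + \log [G:LN] \leq C_2 k \quad \mbox{and} \quad H(X_L) \leq C_2 k, \]
where $C_2=2C_1+m+9$.
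\end{theorem}

When $k=0$, for example, $L$ is a complement to $N$ and the digits form a coset of $L$.

\begin{proof}
Note that $H(X)=\log |Q|$. Any random digit has entropy at most $\log |Q|$, so the entropy of a digit times a random element of $N$ exceeds $H(X)$ by at most the entropy of that element. We use this three times.

Since $\sigma(x)\sigma(y)=\sigma(xy)c(x,y)$, we have $\delta(X) \leq k$.

A uniform element of $G$ has the form $u=\sigma(y)n$ with $n \in N$, and $u^m=\sigma(y)^m$. Thus
\[ Xu^m = \sigma(xy^m) \prod_{j=0}^{m-1} c(xy^j,y). \]
Each pair $(xy^j,y)$ is uniform on $Q^2$, so $\pi(X) \leq mk$.

In computing $\kappa(X)$, central factors of $g$ and $h$ have no effect, so we may take $g=\sigma(y)$ and $h=\sigma(z)$ with $z$ uniform in $Q$. With $w=zxyz^{-1}$,
\[ hXgh^{-1} = \sigma(w) \, c(x,y) \, c(z,xy) \, c(w,z)^{-1}. \]
Each of $(x,y)$, $(z,xy)$, $(w,z)$ is uniform on $Q^2$, so $\kappa(X) \leq 3k$.

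Theorem \ref{entropy} now gives a normal subgroup $L$ with $\df_L(X)+H(X_L) \leq C_2k$. Since $X$ is uniform modulo $N$, we have $H(X_L) \geq \log [G:LN]$. Since $|L| \cdot [G:LN] = |L \cap N| \cdot |Q|$, it follows that
\[ \df_L(X) = \log |L| - \log |Q| + H(X_L) \geq \log |L \cap N|. \]
These two lower bounds complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $N$ of exponent dividing $m$]
Let $D$ be the digit set and $G_1$ the subgroup it generates. As $G=G_1N$ with $N$ central, a normal subgroup of $G_1$ is normal in $G$. If $L,G_0$ satisfy the theorem for the pair $G_1, G_1 \cap N$, then $L,G_0N$ satisfy it for $G,N$. So we may assume that $G=G_1$. Then $N$ has finite index in a finitely generated group and is finitely generated. (So far the exponent of $N$ has played no role.) In the present case $N$, and hence $G$, is finite.

Apply Theorem \ref{carryent}, noting that $k \leq \log K$, and put $G_0=LN$. This gives parts 1, 2 and 3. Since $H(X_L) \leq C_2 \log K$, some coset of $L$ contains a set $D'$ of at least $K^{-C_2}|D|$ digits. If $d_1,\cdots,d_t$ are digits in different cosets of $L$, then the sets $d_iD'$ are disjoint subsets of $D^2$. As $|D^2| \leq K|D|$, we get $t \leq K^{C_2+1}$.
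\end{proof}

\begin{proof}[Proof of Corollary \ref{hom}]
Take $N=\mathbb{F}_p^n$ and $G=Q \times N$, with digits $(x,f(x))$. The carries are the values of $f(x)+f(y)-f(xy)$. Let $L$ be as in Theorem \ref{main}, let $Q_0$ be its projection to $Q$, and put $V=L \cap N$. Then $[Q:Q_0]=[G:LN] \leq K^C$. Choose a complement $W$ to $V$ in $N$. For each $x \in Q_0$ there is a unique $\phi(x) \in W$ with $(x,\phi(x)) \in L$. By uniqueness $\phi$ is a homomorphism, and it is invariant under conjugation because $L$ is normal. The coset of $L$ containing $(x,f(x))$ determines $f(x)-\phi(x)$ modulo $V$. So $f-\phi$ takes at most $K^C|V| \leq K^{2C}$ values on $Q_0$, and it remains to double $C$.
\end{proof}

\section{Carries of infinite order} \label{infinite}

This section finishes the proof of Theorem \ref{main}. The ordinary carries of Example \ref{ex3} enter here, through a second result of Gowers, Green, Manners and Tao.

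\begin{theorem}[\cite{GGMT1}, Theorem 1.3] \label{weak}
There is an absolute constant $C_3$ such that every finite nonempty set $A \subseteq \mathbb{Z}^n$ with $|A+A| \leq K|A|$ has a subset $A'$, of size at least $K^{-C_3}|A|$, lying in an affine subspace of dimension at most $C_3 \log K$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
As in Section \ref{bounded}, we may assume that $G$ and $N$ are finitely generated. Write $N=T \times F$, where $T$ is finite of exponent dividing $m$ and $F$ is free abelian. We treat the two factors separately.

The images of the digits in the finite group $G/F$ are digits for $N/F$, with at most $K$ carries. By Theorem \ref{carryent} there is a normal subgroup $L_1$ of $G$, containing $F$, with
\[ [L_1 \cap N:F] \leq K^{C_2}, \qquad [G:L_1N] \leq K^{C_2}. \]

The center of $G$ has finite index, so $[G,G]$ is finite by Schur's theorem. Hence the elements of finite order form a finite normal subgroup $P$ containing $[G,G]$, and $G/P$ is free abelian of finite rank. The image $A$ of the digit set in $G/P$ has $|A+A| \leq K|A|$. Take $A'$ from Theorem \ref{weak}, and let $\Lambda$ be the group generated by $A'-A'$. Its rank is at most $C_3 \log K$, and $A$ meets at most $|A+A'|/|A'| \leq K^{C_3+1}$ of its cosets. Let $G_2/PN$ be the image of $\Lambda$ in the abelian group $G/PN$. Since $A$ maps onto $G/PN$, we have $[G:G_2] \leq K^{C_3+1}$.

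Now put $L=L_1 \cap P$ and $G_0=L_1N \cap G_2$. The group $L \cap N=L_1 \cap T$ embeds in $(L_1 \cap N)/F$, which gives part 1. The two index bounds give part 2. Next,
\[ [G_0,G] \leq [L_1,G] \leq L_1 \cap P = L, \]
so $G_0/L$ is central in $G/L$. Finally, $F \leq L_1$ and $T \leq P$, so the modular law gives
\[ G_0 \cap PN = L_1T \cap PF = (L_1T \cap P)F = (L_1 \cap P)TF = LN. \]
Thus $G_0/LN$ embeds in $G_2/PN$, an abelian group with at most $C_3 \log K$ generators. This gives part 3.
\end{proof}

The converse is proved by writing down ordinary digits.

\begin{prop} \label{converse}
Let $N$ be central of finite index in $G$. Let $L \leq G_0$ be normal subgroups with $L$ finite and $N \leq G_0$. Suppose that $G_0/L$ is central in $G/L$ and that $G_0/LN$ has $r$ generators. Then some digit set has at most $3^r \, [G:G_0]^2 \, |L \cap N|$ different carries.
\end{prop}

\begin{proof}
Suppose first that $L=1$. Write $G_0/N$ as a direct product of cyclic groups of orders $b_1,\cdots,b_r$, generated by the images of $z_1,\cdots,z_r \in G_0$. As digits take
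\[ t z_1^{a_1} \cdots z_r^{a_r}, \qquad 0 \leq a_i < b_i, \]
where $t$ runs over coset representatives for $G_0$. For two such representatives, write $tt'=t''z_1^{f_1} \cdots z_r^{f_r} n(t,t')$ with $0 \leq f_i<b_i$ and $n(t,t') \in N$. Since $a_i+a_i'+f_i<3b_i$, every carry has the form $n(t,t') \prod_i z_i^{j_ib_i}$ with $j_i \in \{0,1,2\}$. There are at most $3^r[G:G_0]^2$ of these.

In general, apply this to the subgroup $LN/L$ of $G/L$, and represent each coset of $N$ in $G$ by an element whose image in $G/L$ is a digit. Carries then map to carries, and the kernel of $N \rightarrow G/L$ is $L \cap N$.
\end{proof}

{\it Remarks:}
\begin{enumerate}
\item For parts 1, 2 and 3 of Theorem \ref{main} it is enough that more than $5/6$ of the entries of the carries table lie in a set $R$ of size $K$. This follows from the correction argument used in homomorphism testing \cite{BCLR}. Put $t(x,y)=\sigma(xy)\sigma(y)^{-1}$. For fixed $x$ and uniform $y,z$, the element
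\[ t(x,y)^{-1} t(x,yz) = c(y,z) \, c(xy,z)^{-1} \]
lies in $RR^{-1}$ with probability more than $2/3$. So there is a representative $\sigma'(x)$ of $x$ with $t(x,y) \in \sigma'(x)RR^{-1}$ for more than $2/3$ of all $y$. Given $x_1,x_2$, one choice of $y$ therefore works for all three terms of the identity $t(x_1,x_2y) \, t(x_2,y)=t(x_1x_2,y)$. Hence the digits $\sigma'$ have at most $K^6$ carries.

\item The dependence of $C$ on $m$ comes from Theorem \ref{PFR} and from the bound $\pi(X) \leq mk$. Sections \ref{conj} and \ref{comm} do not involve $m$. For torsion-free $N$ the constant is absolute.

\item Two natural extensions are not proved here. One allows $N$ to be any normal subgroup. The other assumes only that the carry is trivial with probability at least $1/K$; this is the low soundness regime of homomorphism testing \cite{MiR}. In both cases one must allow subgroups $L$ which are not normal, while our argument produces normal ones. We do not know whether polynomial bounds hold there.
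\end{enumerate}

\end{document}
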